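\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Weighing matrices of weight 4 and their supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nozaki and Suda found, for every order, the largest size of a set of mutually unbiased weighing matrices (MUWM) of weight 4.
Their proof rests on the classification of root lattices and on computer searches.
We give a short proof which needs neither.
The upper bound comes from counting the supports of the rows that meet one column, and the extremal sets are written down by hand.
The same argument recovers their list of extremal root lattices.
\end{abstract}

\section{Introduction}
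A $(0,\pm1)$-matrix $W$ of size $d\times d$ with $WW^T=kI$ is called a weighing matrix of order $d$ and weight $k$.
Two of them, $W$ and $W'$, are unbiased when $(1/\sqrt{k})WW'^T$ is again a weighing matrix of weight $k$.
This notion is due to Holzmann, Kharaghani and Orrick \cite{HKO}.
Let $m(d)$ be the largest size of a set of mutually unbiased weighing matrices (MUWM) of order $d$ and weight $4$.

Best, Kharaghani and Ramp \cite{BKR} showed that $m(7)=8$ and $m(8)=14$, finding the matrices by computer.
Nozaki and Suda \cite{NS} then determined $m(d)$ for all $d$ (Theorem~6.1 of the arXiv version, which we follow, and Theorem~3.5 of the journal version).
They translate MUWM into disjoint $2$-frames of a root lattice, split the lattice into irreducible summands, and go through the list $A_n$, $D_n$, $E_6$, $E_7$, $E_8$.
The case $E_6$ is excluded by a computer search, and the cases $E_7$, $E_8$ depend on the matrices of \cite{BKR}.
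We know of no other proof, and the recent paper \cite{AHKSY} refers to this one.

Here we forget the signs and keep only the supports of the rows.
These are $4$-sets with pairwise even intersections.
One support carries at most $8$ rows, so if there are $f$ matrices, then every column lies in at least $f/2$ supports.
The number of supports through a column is bounded by asking a single question: do some three supports have exactly one common point?
If not, the columns fall into pairs.
If so, the Venn diagram of the three supports is $\F_2^3\setminus\{0\}$, and at most one more column is connected to it.
Together with three explicit constructions, this determines $m(d)$ with no lattice, no computer, and no quoted theorem.

Several ingredients have earlier sources.
Lemma~\ref{lem:even} is a form of the known description of self-orthogonal binary codes generated by words of weight $4$ \cite{PS,K} (see \cite{E} for the lattice counterpart); we prove it in full, in two paragraphs.
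The construction for even orders is that of \cite{NS}, written in coordinates, and the circulant matrix of order $7$ used below is classical.
Direct sums of MUWM, and the remark that unbiased matrices of order $7$ and weight $4$ have the same supports, appear in \cite{BKR}.
What we add is the reduction of the whole theorem to the count above, and descriptions of the sets of orders $7$ and $8$ which can be checked in a few lines.

The sections are arranged as follows.
Section~\ref{sec:pre} contains two lemmas on supports.
Section~\ref{sec:basic} gives the counting bound and the examples which attain it.
Section~\ref{sec:main} determines $m(d)$.
Section~\ref{sec:lat} deduces the remaining part of the theorem of Nozaki and Suda, namely the list of extremal lattices.

\section{Preliminaries}\label{sec:pre}
This section expresses unbiasedness in terms of supports, and describes the families of supports that can occur.

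From now on all weighing matrices have weight $4$.
Since $WW^T=4I$ implies $W^TW=4I$, every row and every column has exactly four nonzero entries.
A single weighing matrix counts as a set of MUWM of size $1$, and $m(d)=0$ if there is none of order $d$.

A family of $4$-subsets of a finite set, called \emph{blocks}, is \emph{even} if any two blocks have an even number of common points.
Join two points when they lie in a common block.
The connected components of the resulting graph on the union of the blocks are the \emph{components} of the family.

\begin{lemma}\label{lem:crit}
Weighing matrices $W_1,\ldots,W_f$ of order $d$ are mutually unbiased if and only if the supports of their $fd$ rows form an even family and no two of these rows agree up to sign.
\end{lemma}
\begin{proof}
The product of $\frac12W_iW_j^T$ with its transpose is always $4I$.
Hence the matrices are mutually unbiased exactly when any two of the $fd$ rows have inner product $0$ or $\pm2$.
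The inner product of two rows lies between $-4$ and $4$, and has the same parity as the number of common points of their supports.
It is $\pm4$ exactly when the rows agree up to sign.
\end{proof}

A \emph{plane} is a $4$-subset of $\F_2^3$ with sum $0$, or equivalently a coset of a $2$-dimensional subspace.
The $14$ planes form an even family, and they come in $7$ complementary pairs.
Each point is on $7$ planes, and each nonzero point is on $4$ planes which avoid $0$.

\begin{lemma}\label{lem:even}
Let $S$ be a component of an even family, and let $n=|S|$. Then $S$ has one of the following types.
\begin{itemize}
\item Type $D_n$: $n\geq4$ is even, and $S$ can be divided into pairs so that every block in $S$ is a union of two pairs.
\item Type $E_7$ or $E_8$: $S$ can be identified with $\F_2^3\setminus\{0\}$ or with $\F_2^3$, respectively, so that every block in $S$ is a plane and the three planes $\{x\mid x_i=1\}$ are blocks.
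\end{itemize}
\end{lemma}
\begin{proof}
We consider only the blocks in $S$.
Assume first that no three blocks have exactly one common point.
Call two points equivalent if they lie in the same blocks, so that each block is a union of equivalence classes.
Any other block meets a given block $B$ in $0$ or $2$ points, and by the assumption any two $2$-subsets of $B$ obtained in this way are equal or complementary in $B$.
Thus $B$ is one class of size $4$ or two classes of size $2$.
Halving the classes of size $4$, we see that $S$ has type $D_n$.

Assume next that $B_1,B_2,B_3$ have exactly one common point.
Then they are distinct and meet pairwise in two points, so each of the seven regions of their Venn diagram contains exactly one point.
We may therefore identify $T=B_1\cup B_2\cup B_3$ with $\F_2^3\setminus\{0\}$ so that $B_i=\{x\mid x_i=1\}$.
Every block $B$ meets each $B_i$ evenly, which says that the elements of $B\cap T$ have sum $0$.
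One or two distinct nonzero vectors cannot have sum $0$.
Hence a block which meets $T$ is either a plane in $T$, or of the form
\[
\{x,y,x+y,p\}\qquad (x,y\in T,\ p\notin T).
\]
If the second form does not occur, then $S=T$ has type $E_7$.
Suppose that it occurs.
Two triples $\{x,y,x+y\}$ in $T$ share one or three points, so by evenness all blocks of the second form have the same point $p$.
A block disjoint from $T$ does not contain $p$, for it would meet a block of the second form in $p$ alone.
Thus $S=T\cup\{p\}$, and labelling $p$ by $0$ shows that $S$ has type $E_8$.
\end{proof}

The types exclude each other, because three blocks of type $D_n$ always share an even number of points.
Until Section~\ref{sec:lat} the symbols $D_n$, $E_7$, $E_8$ are only names.

\section{MUWM of even order and of order $7$}\label{sec:basic}
We now bound the number of matrices by the type of any one component, and show that each bound is attained.
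Put
\[
c(D_n)=n-2,\qquad c(E_7)=8,\qquad c(E_8)=14,
\]
and write $c(S)$ for the value of $c$ on the type of a component $S$.

\begin{proposition}\label{prop:bound}
Let $W_1,\ldots,W_f$ be MUWM with $f\geq1$, and let $\B$ be an even family on the set of columns which contains the supports of all their rows.
Then the components of $\B$ partition the columns, and $f\leq c(S)$ for each component $S$.
\end{proposition}
\begin{proof}
Fix a column $x$. Exactly $4f$ of the rows are nonzero at $x$.
A block is the support of $16$ vectors with entries $0,\pm1$, and so of at most $8$ rows, by Lemma~\ref{lem:crit}.
Hence $x$ lies in at least $f/2$ blocks, and in particular in some component $S$.
By Lemma~\ref{lem:even}, $x$ lies in at most $n/2-1$, $4$ or $7$ blocks when $S$ has type $D_n$, $E_7$ or $E_8$, respectively.
\end{proof}

\begin{proposition}\label{prop:ex}
The following inequalities hold.
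\begin{enumerate}
\item $m(d)\geq d-2$ for even $d\geq4$.
\item $m(7)\geq8$.
\item $m(8)\geq14$.
\item $m(d+d')\geq\min\{m(d),m(d')\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we check the conditions of Lemma~\ref{lem:crit}.

(1) The edges of the complete graph on $\Z_{d-1}\cup\{\infty\}$ split into the $d-1$ perfect matchings
\[
\{\{t,\infty\}\}\cup\{\{t+s,t-s\}\mid 1\leq s<d/2\}\qquad(t\in\Z_{d-1}).
\]
Rename the vertices $1,\ldots,d$ so that one of the matchings is $M_0=\{\{1,2\},\{3,4\},\ldots\}$.
Let $u_1,\ldots,u_d$ be the orthogonal vectors $e_1+e_2$, $e_1-e_2$, $e_3+e_4$, $e_3-e_4,\ldots$, where the $e_i$ are the standard unit vectors.
Each of the $d-2$ matchings $M\neq M_0$ gives a weighing matrix with rows $u_i\pm u_j$, where $\{i,j\}\in M$ and $i<j$.
Every support is a union of two members of $M_0$.
No two rows agree up to sign, since the $u_i$ are independent and the matchings are disjoint.

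(2) Let $Q=\{1,2,4\}\subset\Z_7$.
For $s\in\Z_7$, let row $s$ of $W$ have the entry $-1$ in column $s$, the entry $1$ in the columns of $Q+s$, and $0$ elsewhere.
Each nonzero residue $r$ is a difference of two elements of $Q$ in exactly one way, and exactly one of $\pm r$ is in $Q$.
So distinct rows have inner product $1-1=0$.
Hence $W$ is a weighing matrix, and its seven distinct supports form an even family.

Take $W$ and the seven matrices obtained from it by negating the columns in $Q+t$, for $t=0,\ldots,6$.
On the support $\{0,1,2,4\}$ of row $0$, the sets of negated positions are
\[
\emptyset,\quad\{1,2,4\},\quad\{2\},\quad\{4\},\quad\{0,4\},\quad\{1\},\quad\{0,2\},\quad\{0,1\}.
\]
No two of these are equal or complementary, so no two of the eight rows with this support agree up to sign.
By cyclic symmetry the same is true of the other supports.

(3) Let $H=J-2I$, where $J$ is the all-ones matrix of order $4$, and let $H'$ be $H$ with its first column negated.
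Both have orthogonal rows.
The number of entries $-1$ in a row is odd for $H$ and even for $H'$, so no two of the eight rows agree up to sign.
Index eight columns by $\F_2^3$.
For each of the $7$ pairs of complementary planes take $H\oplus H$ and $H'\oplus H'$, placing the two summands on the columns of the two planes.
This gives $14$ MUWM.

(4) From MUWM $W_i$ of order $d$ and $W_i'$ of order $d'$, form the matrices $W_i\oplus W_i'$.
\end{proof}

\section{MUWM of weight $4$}\label{sec:main}
We can now prove the main theorem.

\begin{theorem}[Nozaki and Suda]\label{thm:main}
The maximum size $m(d)$ of a set of MUWM of order $d$ and weight $4$ is given by the following table.
\[
\begin{array}{c|cccccc}
d&1,2,3,5,9&8&11&13&\text{even }d\geq4,\ d\neq8&7\text{ and odd }d\geq15\\ \hline
m(d)&0&14&2&4&d-2&8
\end{array}
\]
\end{theorem}
\begin{proof}
Proposition~\ref{prop:ex} shows that $m(d)$ is at least the stated value; for odd $d\geq11$ use part (4) with $d=7+(d-7)$.

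Conversely, take $f\geq1$ MUWM of order $d$, and apply Proposition~\ref{prop:bound} to the family of their supports.
Each component has size $7$ or an even size at least $4$, so $d\geq4$.

Let $d$ be even.
If there is only one component, then $f\leq d-2$, or else $d=8$ and $f\leq14$.
If there are several, then a smallest one $S$ has size $n\leq d/2$, and
\begin{equation}\label{eq:small}
f\leq c(S)\leq 2n-2\leq d-2.
\end{equation}

Let $d$ be odd.
Then some component has size $7$, so $f\leq8$, and the other $d-7$ columns form a union of components.
This is impossible for $d=5,9$.
For $d=11,13$ these columns form one component of type $D_4$, $D_6$, which gives $f\leq2$, $f\leq4$, respectively.
\end{proof}

\section{Disjoint $2$-frames in root lattices}\label{sec:lat}
The theorem in \cite{NS} also names the root lattices which realize $m(d)$.
In this section we read them off from the components.

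A \emph{root} is a vector $v$ with $(v,v)=2$, and a \emph{root lattice} is an integral lattice generated by roots.
A \emph{$2$-frame} of a lattice of rank $d$ consists of $d$ pairwise orthogonal roots of the lattice and their negatives.
We identify subsets of the coordinates with binary vectors.
For a linear code $C\subset\F_2^n$, put
\[
L(C)=\{x/\sqrt2\mid x\in\Z^n,\ x\bmod2\in C\}.
\]
We use the standard models of the lattices $D_n$ ($n\geq4$ even), $E_7$ and $E_8$ as $L(C)$; see \cite{E} or \cite[Section~1.1]{EK}.
The codes $C$ are the following.
\begin{itemize}
\item For $D_n$, the unions of an even number of pairs from a fixed division of the $n$ coordinates into pairs.
\item For $E_7$, the empty set and the $7$ planes in $\F_2^3\setminus\{0\}$ (the simplex code).
\item For $E_8$, the empty set, $\F_2^3$ and the $14$ planes (the extended Hamming code).
\end{itemize}

\begin{lemma}\label{lem:lat}
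Let $f\geq1$.
A root lattice $\Lambda$ of rank $d$ has $f+1$ disjoint $2$-frames if and only if it is an orthogonal sum of lattices $D_n$ ($n\geq4$ even), $E_7$, $E_8$, each of which satisfies $c\geq f$.
In that case $f\leq m(d)$.
\end{lemma}
\begin{proof}
Given $f+1$ disjoint frames, choose coordinates in which the first is $\{\pm\sqrt2e_i\}$.
For every root $v$ of $\Lambda$ outside this frame, $\sqrt2v$ is an integer vector with exactly four nonzero entries, all $\pm1$.
These vectors have even inner products, so their supports form an even family $\B$.
By Lemma~\ref{lem:crit}, the other $f$ frames give $f$ MUWM with supports in $\B$.
Hence $f\leq m(d)$, and by Proposition~\ref{prop:bound} the components of $\B$ partition the coordinates and satisfy $c\geq f$.

Since $\Lambda$ is generated by its roots, $\Lambda=L(C)$ for the code $C$ spanned by $\B$.
This code is a direct sum over the components, and each component contributes the code listed above for its type.
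Indeed, in type $D_n$ the blocks are the edges of a connected graph on the pairs, and summing along paths gives the union of any two pairs.
In type $E_7$ the three planes $\{x\mid x_i=1\}$ span the code, and in type $E_8$ they do so together with any block through $0$.

For the converse, note that the rows in Proposition~\ref{prop:ex} (1), (2), (3) reduce modulo $2$ to words of the codes for $D_d$, $E_7$, $E_8$; for (2) this follows from Lemma~\ref{lem:even}.
Dividing the rows by $\sqrt2$, adjoining their negatives, and adding the frame $\{\pm\sqrt2e_i\}$, we get $c+1$ disjoint frames in each of these lattices.
In an orthogonal sum, take unions of one frame from each summand.
\end{proof}

\begin{theorem}[Nozaki and Suda]
The largest number of disjoint $2$-frames in a root lattice of rank $d$ is $m(d)+1$.
When $m(d)>0$, it is attained exactly by the following lattices.
\[
\begin{array}{c|l}
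d&\text{lattices}\\ \hline
8&E_8\\
11&D_4\perp E_7\\
13&D_6\perp E_7\\
\text{even }d\geq4,\ d\neq8&D_d,\text{ and also }E_8\perp E_8\text{ if }d=16\\
7\text{ and odd }d\geq15&\text{orthogonal sums of rank $d$ of copies of }E_7,\ E_8\\
&\text{and }D_n\ (n\geq10\text{ even}),\text{ with at least one }E_7
\end{array}
\]
In particular $E_7\perp D_{d-7}$ attains it for odd $d\geq17$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lat} there are at most $m(d)+1$ disjoint frames.
If $m(d)=0$, then $\sqrt2\,\Z^d$ has one frame.
If $m(d)>0$, the lemma says that we must list the orthogonal sums of rank $d$ in which every summand has $c\geq m(d)$.

For even $d$, a single summand gives $E_8$ if $d=8$, and $D_d$ otherwise.
Several summands force equality throughout \eqref{eq:small}.
As $c=2n-2$ holds only for $E_8$, this leaves $E_8\perp E_8$.
For odd $d$, one summand is $E_7$.
The rest is $D_4$ if $d=11$ and $D_6$ if $d=13$.
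For the other odd $d$ the condition is $c\geq8$, which is satisfied exactly by $E_7$, $E_8$ and $D_n$ with $n\geq10$.
\end{proof}

\end{document}
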